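\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Lensing by elliptical galaxies]{A Sharp Five-Image Theorem for Gravitational Lensing by Elliptical Galaxies}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider galaxies whose density is constant on homothetic ellipses and whose logarithmic slope steepens outward. This class contains the isothermal, power-law, S\'ersic and Navarro--Frenk--White models, with or without a sharp edge. Let $q_0=0.7624\ldots$ be the positive root of $3q^4+3q^3-q^2-q-1$. If the axis ratio is at least $q_0$, such a galaxy produces at most five regular images of a point source, and at most four are bright. For every smaller axis ratio there can be infinitely many. For pure power laws the sharp threshold for the five-image bound is $(\sqrt3-1)/2$.
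\end{abstract}

\maketitle

\section{Introduction}

This paper counts the solutions $z=x+iy$ of the equation
\begin{equation}\label{lens}
L(z):=z-\alpha(z)=w,\qquad
\overline{\alpha(z)}=2ab\int_0^{m(z)}\frac{\kappa(\mu)\,\mu\,d\mu}{\sqrt{z^2-c^2\mu^2}},
\end{equation}
where $a>b>0$, $c^2=a^2-b^2$, $m(z)=(x^2/a^2+y^2/b^2)^{1/2}$, and the square root equals $z$ at $\mu=0$. The \emph{profile} $\kappa\ge0$ is a nonincreasing function with $0<\int_0^1\kappa(\mu)\mu\,d\mu<\infty$.

The solutions are the images of a source at $w$ formed by a galaxy with projected density $\kappa(m(z))$ and axis ratio $q=b/a$ (see \cite{BK} and the Appendix). An image is \emph{regular} if $L$ is $C^1$ near it and $\det DL\ne0$ there, so that its magnification is finite. It is \emph{bright} if it lies outside the galaxy. We count images both inside and outside, and the galaxy may have a sharp edge or extend to infinity.

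We call $\kappa$ \emph{steepening} if $\log\kappa$ is a concave function of $\log m$, the value $-\infty$ being allowed. For a differentiable profile this says that the slope
$$n(m)=-m\kappa'(m)/\kappa(m)$$
is nondecreasing. Power laws $m^{-t}$, cored power laws $(1+m^2)^{-t/2}$ and S\'ersic profiles $\exp(-m^{t})$ are steepening, and truncation preserves the property. So does the projection $\int_0^\infty\varrho(\sqrt{m^2+l^2})\,dl$ of a spatial density $\varrho$: apply Pr\'ekopa's theorem \cite{P}, that marginals of log-concave functions are log-concave, in the variables $\log m$, $\log l$. Hence the ellipsoidal Navarro--Frenk--White (NFW), Hernquist, Jaffe and Einasto models belong to the class.

The answer for this class changes abruptly at the positive root $q_0=0.76248\ldots$ of
\begin{equation}\label{q0}
3q^4+3q^3-q^2-q-1=0.
\end{equation}
\emph{If $q\ge q_0$, every steepening profile gives at most five regular images, at most four of them bright} (Theorem \ref{five}). \emph{If $q<q_0$, some steepening profile gives infinitely many} (Theorem \ref{infinite}). The second conclusion also holds for every $q<1$ once a weak shear oblique to the axes is added. For the elliptical power law, a standard model in the analysis of observed lenses \cite{TM}, \emph{the five-image bound holds for all exponents if and only if $q\ge(\sqrt3-1)/2=0.366\ldots$} (Theorem \ref{power}).

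Earlier bounds concern particular densities. Fassnacht, Keeton and Khavinson \cite{FKK} obtained five images for the uniform ellipse, and four bright images for densities constant on \emph{confocal} ellipses. For the truncated isothermal profile $1/m$, Khavinson and Lundberg \cite{KL} used complex dynamics to bound the number of bright images by eight, and remarked that observations had suggested four. Bergweiler and Eremenko \cite{BE} showed that the true maximum is six. For the untruncated isothermal profile, Evans and Witt \cite{EW} excluded higher-order imaging by locating the cusps, while Keeton, Mao and Witt \cite{KMW} found eight images in the presence of shear. Evans and Hunter \cite{EH} proved a five-image bound for a family with elliptical \emph{potential}, and Heyrovsk\'y and Karamazov \cite{HK} exhibited seven images for an extremely flat NFW lens. We know of no earlier upper bound for a general class of homothetic profiles, or for power laws with $t\ne1$.

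Inside the galaxy $L$ is not harmonic, so the dynamical argument of \cite{KL} is unavailable. We take from \cite{EW} and \cite{BE} the idea of controlling images through the cusps of the caustic. The next section records the derivatives of $L$. In the third section we show that two sign conditions, which confine the cusps to the axes, imply the five-image bound, and we derive them from the concavity of $\log\kappa$. In the fourth section a failure of one of these conditions is turned into infinitely many images. The fifth section treats power laws.

\section{Preliminaries: The Derivatives of the Lensing Map}

We have $\alpha=\nabla\psi$ with $\Delta\psi=2\kappa$. Call a steepening profile \emph{strict} if it is $C^1$ with $\kappa'<0$ on $(0,\infty)$. Then $n>0$, $\kappa(\infty)=0$, and $\psi$ is $C^3$ away from the origin. Write $h\cdot h'=\re(h\bar h')$, let $U$ be the open first quadrant, and put $\epsilon=(a-b)/(a+b)$.

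Replacing $a,b,\kappa(\mu)$ by $ra,rb,\kappa(r\mu)$ does not change the lens. So when working at one point $z\in U$ we assume $m(z)=1$, that is, $z=a\cos\phi+ib\sin\phi$. For $0\le\mu\le1$ put
$$s=\sqrt{z^2-c^2\mu^2},\qquad \theta_\mu=\arg s,\qquad \zeta=\bar z/\bar s=\rho e^{i\delta},\qquad \delta=\theta_\mu-\theta_0 .$$
A subscript $1$ denotes the value at $\mu=1$. The vector $\nu:=s_1=b\cos\phi+ia\sin\phi$ satisfies $\nabla m=\nu/ab$ and $z\cdot\nu=ab$. As $\mu$ increases, $s$ moves from $z$ to $\nu$ along the hyperbola $\re s\,\im s=xy$. Hence $\theta_\mu$ increases, and
\begin{equation}\label{sbounds}
b\cos\phi\le\re s\le x,\qquad y\le\im s\le a\sin\phi,\qquad b\le|s|\le a .
\end{equation}
Direct computation gives
\begin{equation}\label{zeta}
\rho^2=\frac{\sin2\theta_\mu}{\sin2\theta_0},\qquad
\frac{d\mu}{\mu}=\frac{d\zeta}{\zeta(\zeta^2-1)}=\frac{d\delta}{\rho^2\sin2\delta},
\end{equation}
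\begin{equation}\label{xi}
\xi_1:=\frac{\zeta_1-1}{\zeta_1+1}=\epsilon e^{2i\phi},\qquad
\tan\delta_1=\frac{2\epsilon\sin2\phi}{1-\epsilon^2}.
\end{equation}
In particular,
\begin{equation}\label{small}
q\ge q_0\quad\Longrightarrow\quad \epsilon<0.135,\quad \delta_1\le2\arctan\epsilon<0.27 .
\end{equation}

Put $K=\kappa(1)$, $dM=\kappa\mu\,d\mu$ and $dQ=n\,dM=-\mu^2\kappa'\,d\mu$. Integrals without limits are over $0<\mu<1$, and $M,Q$ also denote the total masses. The following formulas are verified in the Appendix. They also hold on the positive real axis.

\begin{lemma}\label{formulas}
For a strict profile and $h\in\mathbb C$,
\begin{gather}
D\alpha\,h=2K\frac{\nu\cdot h}{|\nu|^2}\,\nu-\sigma\bar h=Kh-\Gamma\bar h,\qquad
\sigma=2ab\int\frac{\bar z\,dM}{\bar s^3},\label{D1}\\
\Gamma=K\epsilon+2ab\int\frac{dQ}{\bar s(\bar z+\bar s)},\label{Gamma}\\
\psi_{hhh}=2ab\re\int\frac{h^3}{s^3}\,dQ-n(1)B(h),\qquad B(h)=\frac{2K(\nu\cdot h)^3}{ab|\nu|^2}.\label{D3}
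\end{gather}
If $h$ is a unit eigenvector of $D\alpha$ with eigenvalue $\lambda$, then
\begin{equation}\label{Z}
Z(h):=2ab\re\int\frac{h^3}{s^3}\,dM-B(h)
=-\frac{\lambda\,z\cdot h}{|z|^2}-\frac{2K(\nu\cdot h)(z\cdot ih)^2}{ab|z|^2}.
\end{equation}
The first expression in \eqref{D1} needs only the continuity of $\kappa$.
\end{lemma}

By \eqref{Gamma}, $\Gamma=|\Gamma|e^{2i\theta}$ with $0<\theta<\theta_1<\pi/2$ in $U$, and $\theta=0$ on the positive real axis. The eigenvectors of $D\alpha$ are
$$u=e^{i\theta}\ \text{ with }\ \lambda_-=K-|\Gamma|,\qquad v=iu\ \text{ with }\ \lambda_+=K+|\Gamma| .$$
The two sign conditions are:
\begin{itemize}
\item[(R)] $\psi_{uuu}<0$ at the points of $U\cup(0,\infty)$ where $\lambda_->0$;
\item[(T)] $\psi_{vvv}<0$ in $U$.
\end{itemize}

\section{An Upper Bound for the Number of Images}

\begin{lemma}\label{count}
If a strict profile satisfies {\rm(R)} and {\rm(T)}, then a source off the coordinate axes has at most five images. If it has five, $DL$ is negative definite at one of them.
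\end{lemma}

\begin{proof}
The map $L=L_1+iL_2$ commutes with the reflections in the axes. So we must count the preimages in $U$ of the four points $\pm w_1\pm iw_2$, where $w_1,w_2>0$. We use twice the following fact: a function on an interval whose critical points are all strict local minima is either strictly monotone, or first decreases and then increases.

In $U$ we have $\partial_yL_1=\im\Gamma>0$. By \eqref{sbounds}, rescaled,
$$0<\frac{x-L_1}{x}\le\frac{2a}{bm^2}\int_0^m\kappa\mu\,d\mu\longrightarrow0\qquad(z\to\infty).$$
Hence, for $p\ne0$, the set $\{L_1=p\}\cap U$ is a graph $y=y(x)$ over the bounded set $I_p=\{x>0:L_1(x)<p<x\}$. By (R), the critical points of $L_1$ on the positive real axis are strict minima, so $I_p$ is an interval or is empty. At its right endpoint $x_*$ we have $L_1(x_*+iy)>p$ for all $y>0$, so $y(x)\to0$ there. If $p<0$, the same argument applies at the left endpoint.

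Put $z(x)=x+iy(x)$ and $\ell(x)=L_2(z(x))$. Then $\ell\to0$ at the right endpoint, $DL\,z'=i\ell'$, and
$$y'=-\frac{\partial_xL_1}{\partial_yL_1},\qquad \ell'=-\frac{\det DL}{\partial_yL_1}.$$
At a critical point of $\ell$, the vector $z'$ lies in the kernel of the symmetric matrix $DL$. Differentiating $DL\,z'=i\ell'$ and taking the scalar product with $z'$ gives
$$y'\ell''=-\psi_{z'z'z'} .$$
Either $z'$ is a positive multiple of $u$, and then $y'>0$ and $\lambda_-=1$, or it is a positive multiple of $-v$, and then $y'<0$. Conditions (R) and (T), respectively, give $\ell''>0$. Thus $\ell$ takes the value $-w_2$ at most twice. Since $\ell$ is negative wherever it increases, it takes the value $w_2$ at most once.

By \eqref{lens}, $\im(\bar zL)=-\im(\bar z\alpha)<0$ in $U$, so $-w_1+iw_2$ has no preimage in $U$. The total is therefore at most $1+2+2=5$.

If the total is five, then for $p=-w_1$ the function $\ell$ takes the value $-w_2$ twice. The first of these points lies on the initial interval where $\ell'<0$. On that interval $\det DL>0$, so $\partial_xL_1$ and $y'$ do not vanish. Since $y$ starts from $0$, we have $y'>0$ and $\partial_xL_1<0$. So $DL$ is negative definite there.
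\end{proof}

\begin{lemma}\label{radial}
If $q\ge q_0$, every strict profile satisfies {\rm(R)}.
\end{lemma}

\begin{proof}
Let $f=\re(u^3/s^3)=|s|^{-3}\cos3(\theta_\mu-\theta)$. By \eqref{small}, the angle $3(\theta_\mu-\theta)$ is nondecreasing with values in $(-\pi/2,3\pi/2)$. So $f$ changes sign at most once, from positive to negative. Since $n$ is positive and nondecreasing,
$$\int f\,dQ=\int fn\,dM\le n(1)\max\Big(0,\int f\,dM\Big).$$
By \eqref{D3}, $\psi_{uuu}\le n(1)\max(-B(u),Z(u))$. As $z\cdot u>0$ and $\nu\cdot u>0$, both $-B(u)$ and, by \eqref{Z}, $Z(u)$ are negative when $\lambda_->0$.
\end{proof}

The constant $q_0$ enters through the function
$$F(\xi)=\zeta^3-\zeta-\log\frac{2\zeta}{1+\zeta},\qquad \zeta=\frac{1+\xi}{1-\xi},\quad|\xi|<1 .$$
By \eqref{zeta},
\begin{equation}\label{Fint}
\int3(\zeta^5-\zeta^3)\frac{d\mu}\mu=\zeta_1^3-1,\qquad
\int(3\zeta^5-4\zeta^3+1)\frac{d\mu}\mu=F(\xi_1).
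\end{equation}

\begin{lemma}\label{F}
If $q\ge q_0$, then $\im F(\xi_1)\ge0$ for $0<\phi<\pi/2$. If $q<q_0$, then $\im F(\xi_1)<0$ for $\phi$ slightly less than $\pi/2$.
\end{lemma}

\begin{proof}
The point $\xi=-\epsilon$ corresponds to $\zeta=q$, and
$$\frac{dF}{d\zeta}=\frac{3\zeta^4+3\zeta^3-\zeta^2-\zeta-1}{\zeta(1+\zeta)} .$$
So $F'(-\epsilon)<0$ if $q<q_0$, which gives the second claim. Also $F'(-\epsilon_0)=0$, where $\epsilon_0=(1-q_0)/(1+q_0)$. Next,
$$(1-\xi)^4F'(\xi)-3=21\xi-7\xi^2+15\xi^3-\frac{16\xi^4}{1+\xi}.$$
The Taylor coefficients on the right alternate in sign, and the value at $-\epsilon_0$ is $-3$. Hence this function has modulus less than $3$ for $|\xi|<\epsilon_0$, and $\re\big((1-\xi)^4F'\big)>0$ there.

We finish with the Noshiro--Warschawski argument (see \cite[Ch.~2]{D}). The function $E=\frac13(1-\xi)^{-3}$ satisfies $\re(1+\xi E''/E')=\re\frac{1+3\xi}{1-\xi}>0$ for $|\xi|<\epsilon_0$. So it maps this disk conformally onto a convex domain symmetric about the real axis, and preserves the upper half. In that domain $\re(dF/dE)>0$, and $F$ is real on the real axis. Integration along vertical segments gives $\im F\ge0$ in the closed upper half-disk.
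\end{proof}

The next lemma is the main step. It is a one-sided form of the cusp criterion for harmonic maps used in \cite[Section 3]{BE}.

\begin{lemma}\label{key}
Let $q\ge q_0$, let $\kappa$ be strict, and put
$$A=\int\frac{2\zeta^2}{1+\zeta}\,dQ,\qquad W=\int\zeta^3\,dQ .$$
Then $\arg W>\frac32\arg A$.
\end{lemma}

\begin{proof}
Put $\chi=\frac12\arg A$ and
$$\omega=\arg\frac{2\zeta^2}{1+\zeta}=\delta+\arctan\frac{\sin\delta}{\rho+\cos\delta}\in[\delta,2\delta].$$
Then $0<\chi<\delta_1<0.27$, and we must prove that $\im(e^{-3i\chi}W)>0$.

\smallskip
\emph{Case 1: $\theta_0\le\pi/4$.} Let $P=\frac12\rho|1+\zeta|$ and $d\tilde Q=|2\zeta^2/(1+\zeta)|\,dQ$. Then
$$\int\sin(\omega-2\chi)\,d\tilde Q=0,\qquad \im(e^{-3i\chi}W)=\int P\sin3(\delta-\chi)\,d\tilde Q .$$
By \eqref{zeta}, if $\mu'\le\mu''$ then $\rho(\mu'')/\rho(\mu')\ge\sqrt{\cos0.54}>0.926$. Since $(1+\rho)\cos(\delta/2)\le|1+\zeta|\le1+\rho$, it follows that $P(\mu'')>0.848\,P(\mu')$. It also follows that $\rho>0.926$, so $\omega\le1.53\,\delta$.

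Let $P_*$ be the maximum of $P$ on $\{\delta\le\chi\}$. It suffices to show that
\begin{equation}\label{case1}
P\sin3(\delta-\chi)\ge\tfrac32P_*\sin(\omega-2\chi),
\end{equation}
with strict inequality where $\omega>2\chi$. If $\delta\le\chi$, then
$$P\sin3(\chi-\delta)\le\tfrac32P_*\sin2(\chi-\delta)\le\tfrac32P_*\sin(2\chi-\omega).$$
If $\delta>\chi$ and $\omega\le2\chi$, the left side of \eqref{case1} is positive and the right side is not. If $\tau:=\omega-2\chi>0$, then $\delta>\chi$, $\tau<0.414$ and $1.96\,\tau\le3(\delta-\chi)<\pi/2$. Hence
$$P\sin3(\delta-\chi)\ge0.848P_*\cdot0.98\sin2\tau>\tfrac32P_*\sin\tau .$$

\smallskip
\emph{Case 2: $\theta_0>\pi/4$.} Now $\rho$ is decreasing. Normalize $Q=1$, and put $k=\kappa-K$ and $N(\mu)=\int_0^\mu2k(r)r\,dr$. Integration by parts, using \eqref{zeta}, gives
\begin{equation}\label{AW}
N(1)=1,\qquad A=\int\zeta^3\,dN,\qquad W=\int\frac{3\zeta^5-\zeta^3}{2}\,dN .
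\end{equation}
The slope $-\mu k'/k=n\kappa/(\kappa-K)$ is strictly increasing. Hence so is $\int_0^1k(\mu r)k(\mu)^{-1}r\,dr=N/(\mu N')$. Thus
\begin{equation}\label{hazard}
dN=H(\mu)N(\mu)\,\frac{d\mu}\mu\quad\text{with $H$ positive and strictly decreasing.}
\end{equation}
Define
$$g=3\cos\chi\,\im\big(e^{-3i\chi}(\zeta^5-\zeta^3)\big)-\im\zeta^3 .$$
By \eqref{AW}, $\int g\,dN=2\cos\chi\,\im(e^{-3i\chi}W)$. We prove in three steps that this is positive.

\emph{Step 1: $g$ is positive near $\mu=0$ and changes sign at most once.} Regard $f=g/\rho^3$ as a function of $\delta$. By \eqref{zeta},
$$f=3\cos\chi\left[\frac{\sin(2\theta_0+2\delta)}{\sin2\theta_0}\sin(5\delta-3\chi)-\sin(3\delta-3\chi)\right]-\sin3\delta .$$
Therefore $f(0)=0$,
$$f'(0)=6\cos\chi\,(\cos3\chi-\cot2\theta_0\sin3\chi)-3\ge6\cos0.27\cos0.81-3>0,$$
and
$$f''+9f=\frac{60\cos\chi}{\sin2\theta_0}\cos(2\theta_0+7\delta-3\chi).$$
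The last angle equals $2\theta_\mu+5\delta-3\chi$ and lies in $(0,3\pi/2)$. So $f''+9f$ changes sign at most once, from positive to negative. The same is then true of $f'\sin3\delta-3f\cos3\delta$, which vanishes at $0$ and has derivative $(f''+9f)\sin3\delta$. Thus $f/\sin3\delta$ starts with a positive value, increases, and then decreases, where either phase may be absent. This proves the claim.

If $g$ does not change sign, we are done. If it changes sign at $\mu_*$, then \eqref{hazard} gives $\int g\,dN>H(\mu_*)J$, where $J=\int gN\,d\mu/\mu$. It remains to show that $J\ge0$.

\emph{Step 2: $\int\delta\,dN\ge\frac23\chi$.} Let $\tau=3\delta-2\chi$, and let $\rho_c$ be the value of $\rho$ at $\tau=0$. By \eqref{AW}, $\int\rho^3\sin\tau\,dN=0$. So it suffices to check that $\rho^3\sin\tau\le\rho_c^3\tau$. This is clear for $\tau\ge0$. For $-0.54<\tau<0$, since $2\theta_\mu\in(\pi/2,\pi)$,
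$$\Big(\frac{\rho_c}{\rho}\Big)^3\le\Big(\frac{\rho_c}{\rho}\Big)^2=\frac{\sin(2\theta_\mu+\frac23|\tau|)}{\sin2\theta_\mu}\le\cos\frac{2\tau}3\le\frac{\sin\tau}\tau .$$

\emph{Step 3: $J\ge0$.} Put
$$V=\im\zeta^3=\rho^3\sin3\delta,\qquad Y(\mu)=\int_0^\mu V\,\frac{d\mu}\mu=\int_0^\delta\rho\,\frac{\sin3\delta}{\sin2\delta}\,d\delta .$$
Both $V/\delta$ and $Y/\delta$ are decreasing. By \eqref{Fint} and Lemma \ref{F}, $V_1-Y_1=\im F(\xi_1)\ge0$. The primitive of $g\,d\mu/\mu$ is $G=\cos\chi\,\im\big(e^{-3i\chi}(\zeta^3-1)\big)-Y$. Since $|A|\sin\chi\cos\chi=\frac12\int V\,dN$, integration by parts gives
$$J=G_1-\int G\,dN=\rho_1^3\cos\chi\,\sin3(\delta_1-\chi)-Y_1+\int\big(\tfrac12V+Y\big)\,dN .$$
Let $r=\chi/\delta_1\in(0,1)$. By Step 2, the last integral is at least $\frac23r(\frac12V_1+Y_1)$. The function $S(\tau)=\sin\tau/\tau$ is log-concave on $[0,\pi)$ with $S(0)=1$. Hence
$$S(3\delta_1)\le S(3\chi)S(3\delta_1-3\chi)\le\cos\chi\;S(3\delta_1-3\chi),$$
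that is, $\cos\chi\,\sin3(\delta_1-\chi)\ge(1-r)\sin3\delta_1$. Altogether,
$$J\ge(1-r)V_1-Y_1+\tfrac23r\big(\tfrac12V_1+Y_1\big)=\big(1-\tfrac23r\big)(V_1-Y_1)\ge0 .\qedhere$$
\end{proof}

\begin{lemma}\label{tangential}
If $q\ge q_0$, every strict profile satisfies {\rm(T)}.
\end{lemma}

\begin{proof}
Put $\tau=\theta_1-\theta\in(0,\pi/2)$. By \eqref{D3},
\begin{equation}\label{T}
-\frac{\psi_{vvv}}{2ab}=\int\frac{\sin3(\theta_\mu-\theta)}{|s|^3}\,dQ+n(1)K\,\frac{|\nu|\sin^3\tau}{a^2b^2}.
\end{equation}
The integral equals $|W||z|^{-3}\sin(\arg W+3\theta_0-3\theta)$. Since $\Gamma=K\epsilon+abA/\bar z^2$, we have $\theta<\theta_0+\frac12\arg A$. By Lemma \ref{key}, the angle $\arg W+3\theta_0-3\theta$ lies in $(0,3\tau)$. This settles the case $\tau\le\pi/3$.

Suppose $\tau>\pi/3$, so that $\theta<\pi/6$. By \eqref{Gamma},
$$K\epsilon\sin2\theta=2ab\int\frac{\sin\big(\arg(s(z+s))-2\theta\big)}{|s|\,|z+s|}\,dQ .$$
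The angle on the right exceeds $2\tau-2\delta_1>2\theta$ and is less than $\pi-2\theta$. With \eqref{sbounds} this gives $K\epsilon\ge qQ$, so $Q<0.18K$. Then $M=(K+Q)/2<0.59K$, and $Q\le n(1)M<0.59\,n(1)K$.

For $0\le\tau'\le\tau$ we have $\sin3\tau'=3\sin\tau'-4\sin^3\tau'\ge-\sin^3\tau$. So the right side of \eqref{T} is at least
$$\frac{n(1)K\sin^3\tau}{b^3}\Big(\frac{b|\nu|}{a^2}-0.59\Big).$$
Finally, $\tan\phi=q\tan\theta_1>0.76\sqrt3$ gives $\sin\phi>0.79$. Hence $b|\nu|/a^2\ge q\sin\phi>0.6$.
\end{proof}

\begin{thm}\label{five}
Let $q\ge q_0$ and let $\kappa$ be steepening. Then every source has at most five regular images. If it has five, then at one of them $DL$ is negative definite, and so $\kappa>1$. In particular, at most four regular images are bright.
\end{thm}

\begin{proof}
Fix finitely many regular images. They persist, with the same signature of $DL$, under small changes of $w$. So we may assume that $w$, and hence each image, is off the axes. For strict profiles the theorem now follows from Lemmas \ref{count}, \ref{radial} and \ref{tangential}.

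In general put $\varphi(\tau)=\log\kappa(e^\tau)$. The central mass is finite, so $\varphi(\tau)\le C-t\tau$ for some $t\in[0,2)$. Define $\kappa_j$ by
$$\log\kappa_j(e^\tau)=\sup_{\tau'}\big\{\varphi(\tau')-j(\tau-\tau')^2\big\}-e^\tau/j .$$
The supremum is concave, nonincreasing and $C^1$, so $\kappa_j$ is strict. Moreover $\kappa_j\le e^{C+1}m^{-t}$, and $\kappa_j\to\kappa$ at the points of continuity of $\kappa$. By dominated convergence, the corresponding maps $L^{(j)}$ tend to $L$ locally uniformly off the origin. By degree theory, for large $j$ each of our images has a solution of $L^{(j)}=w$ near it. So there are at most five.

If there are five, each has exactly one such solution near it. Along a subsequence, the solutions at which $DL^{(j)}$ is negative definite converge to one of our images. They have local degree $+1$ and $\kappa_j>1$. At the limit point $\kappa$ is continuous, since $L$ is $C^1$ there. So $\det DL>0$ and $\operatorname{tr}DL=2-2\kappa\le0$ at that point, and $DL$ is negative definite.
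\end{proof}

\noindent{\bf Remark:} A sufficiently dense uniform ellipse with $w=0$ has five regular images, so the bound is attained for each $q$.

\section{Galaxies with Infinitely Many Images}

In this section we allow a shear $\gamma\in\mathbb C$, $|\gamma|<1$, and write $L_\gamma(z)=L(z)+\gamma\bar z$. For a profile $k$ on $(0,1]$, the function
$$\sigma_k(z)=\gamma+2ab\int\bar z\,\bar s^{-3}\,k\mu\,d\mu$$
is anti-analytic off $[-c,c]$. By a \emph{seed} we mean a profile $k_0=\Lambda_0m^{-t}$ with $0<t<2$, together with a point $z_0\in U$ with $m(z_0)=1$, such that at $z_0$
\begin{equation}\label{seed}
\sigma_{k_0}=u^2,\quad|u|=1,\qquad \nu\cdot v>0,\qquad\partial_v|\sigma_{k_0}|^2>0,\qquad\text{where } v=iu .
\end{equation}

\begin{lemma}\label{grow}
Suppose that a seed exists. Let $f$ be a smooth real function on $[1,2]$ vanishing to infinite order at $1$. Then there are a continuous steepening profile of finite total mass and an arc $z(r)$, $1\le r\le r_1$, with $z(1)=z_0$ and $m(z(r))=r$, such that
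$$L_\gamma(z(r))=L_\gamma(z_0)+f(r)v .$$
Moreover, $\det DL_\gamma(z(r))\ne0$ whenever $f'(r)\ne0$.
\end{lemma}

\begin{proof}
Let $k$ be a profile on $(0,1]$ with $\sigma_k$ close to $\sigma_{k_0}$ near $z_0$. We look for a continuation $\kappa(r)$, $r\ge1$, of $k$ and an arc $z(r)=r(a\cos\phi(r)+ib\sin\phi(r))$ starting at $z_0$. Put $\nu=b\cos\phi+ia\sin\phi$. By \eqref{D1}, along the arc
$$DL_\gamma\,h=h+\Sigma\bar h-2\kappa\,\frac{\nu\cdot h}{|\nu|^2}\,\nu,$$
where
\begin{equation}\label{Sigma}
\Sigma(r)=\sigma_k(z(r))+2ab\int_1^r\overline{\left(\frac{z(r)}{(z(r)^2-c^2\mu^2)^{3/2}}\right)}\,\kappa(\mu)\mu\,d\mu .
\end{equation}
We must solve $DL_\gamma\,z'=f'v$, with $z'=z/r+ir\nu\phi'$. The component of this equation along $i\nu$ does not contain $\kappa$. In it $\phi'$ has the coefficient $r(|\nu|^2-\re(\Sigma\bar\nu^2))$, which equals $2(\nu\cdot v)^2>0$ for the seed. In the component along $\nu$, the coefficient of $\kappa$ is $-2ab$. So the equation is equivalent to
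$$\phi'=\mathcal F(r,\phi,\Sigma),\qquad\kappa=\mathcal G(r,\phi,\Sigma),$$
with $\mathcal F,\mathcal G$ smooth near the initial data.

Together with \eqref{Sigma}, this is a Volterra system for $(\phi,\Sigma)$. Update $\phi$ by integrating $\mathcal F$, and then update $\Sigma$ by \eqref{Sigma} with the new $\phi$. On a short interval this map is a contraction, so there is a solution. Repeated differentiation of the equations shows that it is smooth. It also shows that $\kappa(1+)$, $\kappa'(1+)$ and $\kappa''(1+)$ do not depend on $f$, and depend continuously on finitely many derivatives of $\sigma_k$ at $z_0$.

To compute these values take $f=0$. Then $\det DL_\gamma=0$ along the arc, which reads
\begin{equation}\label{kappa}
2\kappa=\frac{1-|\Sigma|^2}{1-\re(\Sigma\bar\nu/\nu)} .
\end{equation}
For $k=k_0$ we get $\kappa(1+)=0$ and $z'(1)=ab\,v/(\nu\cdot v)$. Differentiating \eqref{kappa} and using \eqref{seed} gives $\kappa'(1+)=-C_0$ with $C_0>0$.

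Now take the steepening profile $k=\Lambda\min(m^{-t},\eta\,m^{-1/\sqrt\eta})$, with $\eta>0$ small. As $\eta\to0$, $\sigma_k$ tends to $\sigma_{\Lambda m^{-t}}$ near $z_0$, together with all derivatives. Since $|\gamma|<1$, the quadratic polynomial $1-|\sigma_{\Lambda m^{-t}}(z_0)|^2$ in $\Lambda$ changes sign at $\Lambda_0$. By \eqref{kappa} and the intermediate value theorem, we can choose $\Lambda=\Lambda(\eta)\to\Lambda_0$ so that $\kappa(1+)=\Lambda\eta=k(1)$.

Then $\kappa(1+)\to0$, $\kappa'(1+)\to-C_0$, and $\kappa''(1+)$ stays bounded. For small $\eta$, therefore,
$$n(1+)>\eta^{-1/2}=n(1-),\qquad n'(1+)=\frac{\kappa'^2-\kappa\kappa'-\kappa\kappa''}{\kappa^2}\Big|_{1+}>0 .$$
So the profile is positive, continuous and steepening on some interval $(0,r_1]$. Continue it with the constant slope $n(r_1)>2$.

Finally, if $\eta$ and $r_1-1$ are small, then $DL_\gamma\,u$ is close to $2u$ along the arc. Since $DL_\gamma\,z'=f'v$, the map $DL_\gamma$ is onto when $f'\ne0$.
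\end{proof}

\begin{thm}\label{infinite}
Suppose that either
\begin{itemize}
\item[(i)] $\gamma=0$ and $q<q_0$, or
\item[(ii)] $\gamma\notin\mathbb R$, $|\gamma|<1$ and $q<1$.
\end{itemize}
Then there is a continuous steepening profile of finite total mass for which some source has infinitely many regular images under $L_\gamma$. For another such profile, the images of one source fill an arc.
\end{thm}

\begin{proof}
Apply Lemma \ref{grow} with $f(r)=e^{-1/(r-1)}\sin\frac1{r-1}$ and with $f=0$. We only have to find a seed.

Take $k=\Lambda\beta m^{\beta-2}$ with $\beta>0$ small, and put
$$A=\beta\int\zeta^3\mu^{\beta-1}d\mu,\qquad W=\beta\int\frac{3\zeta^5-\zeta^3}2\,\mu^{\beta-1}d\mu .$$
Both tend to $1$ as $\beta\to0$. We have $\sigma_k=\gamma+2ab\Lambda A/\bar z^2$ and $\partial_{\bar z}\sigma_k=-4ab\Lambda W/\bar z^3$. There is a unique $\Lambda>0$ with $|\sigma_k(z_0)|=1$. Writing $u=e^{i\theta}$, we find
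$$\nu\cdot v=|\nu|\sin(\theta_1-\theta),\qquad
\partial_v|\sigma_k|^2=\frac{8ab\Lambda|W|}{|z_0|^3}\sin\big(3(\theta-\theta_0)-\arg W\big).$$

In case (i), $\theta-\theta_0=\frac12\arg A\to0$, so $\nu\cdot v>0$ for small $\beta$. By \eqref{Fint},
$$3(\theta-\theta_0)-\arg W=-\tfrac12\beta\,\im F(\xi_1)+O(\beta^2).$$
By Lemma \ref{F} we can choose $z_0$ so that this is positive for small $\beta$.

In case (ii) we may assume $\im\gamma>0$, by reflection. As $\beta\to0$,
$$\theta-\theta_0\longrightarrow\tfrac12\arcsin\big(|\gamma|\sin(\arg\gamma-2\theta_0)\big).$$
Choose $\theta_0$ slightly less than $\frac12\arg\gamma\in(0,\pi/2)$. Then this limit is positive, and smaller than both $\delta_1$ and $\pi/3$. So \eqref{seed} holds for small $\beta$.
\end{proof}

\section{The Elliptical Power Law}

\begin{thm}\label{power}
Let $\kappa=\Lambda m^{-t}$ with $0<t<2$, and put $q_1=(\sqrt3-1)/2$.
\begin{itemize}
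\item[(i)] If $t\le1$ or $q\ge q_1$, every source has at most five regular images, and at most four when $t\ge1$.
\item[(ii)] If $q<q_1$ and $t$ is close enough to $2$, some source has at least six regular images.
\end{itemize}
\end{thm}

\begin{proof}
(i) Here $dQ=t\,dM$, so $\psi_{hhh}=tZ(h)$ for the eigenvectors $h$. Thus (R) follows from \eqref{Z} for every $q$. Put $\vartheta=\theta-\theta_0$. Since $ab=|z||\nu|\cos\delta_1$, formula \eqref{Z} shows that (T) is the inequality
\begin{equation}\label{Tpower}
2K\cos^2\vartheta\,\frac{\sin(\delta_1-\vartheta)}{\cos\delta_1}>(K+|\Gamma|)\sin\vartheta .
\end{equation}
Put $\beta=2-t$ and $D=2ab/|z|^2\le2/q$. Euler's identity $D\alpha\,z=(1-t)\alpha$ gives, as in \cite{TM},
$$|\Gamma|e^{2i\vartheta}=K(1+X),\qquad X=(1-\beta)D\int\zeta\mu^{\beta-1}d\mu .$$
If $t\le1$, then $\im X\le0$. So $\vartheta\le0$, and \eqref{Tpower} holds.

Now let $0<\beta<1$ and $q\ge q_1$, that is, $2q(1+q)\ge1$. With $T=\tan\vartheta>0$, inequality \eqref{Tpower} becomes
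\begin{equation}\label{Tpower2}
\tfrac12T(3+T^2)+\tfrac14(1+T^2)^2\im X<\tan\delta_1 .
\end{equation}
By \eqref{zeta} and \eqref{xi},
$$d:=\int\im\zeta\,\frac{d\mu}\mu=\arg(1+\xi_1)=\phi-\theta_0\le\arcsin\epsilon<\tfrac12,$$
and
$$d\le\tan d=\frac{(1-q)\sin\phi\cos\phi}{\cos^2\phi+q\sin^2\phi}\le\frac{\tan\delta_1}{1+q}.$$
Therefore
$$\im X\le(1-\beta)Dd\le4(1-\beta)\tan\delta_1 .$$

To estimate $\re X$, let $j=\im s/y=x/\re s\ge1$. Then $\re\zeta\ge1/j$. By \eqref{sbounds}, $c^2\mu^2=(j^2-1)((\re s)^2+y^2)\ge(j^2-1)b^2$. As $c^2/b^2<6.5$ and $6.5\mu(1-\mu)^2<1$, we obtain $\re\zeta\ge(1+6.5\mu^2)^{-1/2}\ge1-\mu$. Since $D<6$, it follows that
$$2T\le\tan2\vartheta=\frac{\im X}{1+\re X}\le\beta d\Big(\frac\beta{6(1-\beta)}+\frac1{1+\beta}\Big)^{-1}\le\frac32\beta d .$$
(For the last step, consider $\beta\le\frac12$ and $\beta\ge\frac12$ separately.) In particular $T<\frac38\beta$. The two terms on the left of \eqref{Tpower2} are therefore at most
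$$1.58\,T\le0.87\beta\tan\delta_1\quad\text{and}\quad(1-\beta)(1+0.31\beta^2)\tan\delta_1\le(1-0.92\beta)\tan\delta_1 .$$
This proves (T).

Lemma \ref{count}, applied after moving the source off the axes, gives the bound five. If $t\ge1$, then $z\cdot DL\,z=|z|^2+(t-1)\,z\cdot\alpha>0$. So $DL$ is nowhere negative definite, and the bound is four.

(ii) By scaling we may take $\Lambda=\beta/2ab$. Put $z=re^{i\theta_0}$, $w=-i\beta p$ with $p>0$, and $\Phi=\int(\zeta-1)\mu^{\beta-1}d\mu$, computed at the point $z/m(z)$. Multiplying \eqref{lens} by $\bar z$ and separating real and imaginary parts gives
$$r^2-m^\beta(1+\beta\re\Phi)=-\beta pr\sin\theta_0,\qquad m^\beta\im\Phi=pr\cos\theta_0 .$$
This system is smooth in $(r,\theta_0,\beta)$ up to $\beta=0$. There, with $\omega=\pi/2-\theta_0$, it becomes
$$r=1,\qquad d(\omega)=p\sin\omega,$$
where $d$ is the smooth, odd, $\pi$-periodic function equal to $\omega-\arctan(q\tan\omega)$ for $|\omega|<\pi/2$. Now $d(\pi/2)=0$ and
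$$\frac{d(\omega)}{\sin\omega}=(1-q)\Big(1+\frac{1-2q(1+q)}6\,\omega^2+O(\omega^4)\Big).$$
If $q<q_1$, a regular value $p$ of this quotient slightly above $1-q$ is taken at least twice in $(0,\pi/2)$. These two points, their negatives, and $\omega=0,\pi$ are six nondegenerate solutions. They persist for small $\beta>0$.
\end{proof}

\section{Concluding Remarks}

Theorem \ref{five} confirms, for all steepening galaxies with $q\ge q_0$, the bound of four bright images that observations had suggested. The six-image example of \cite{BE} necessarily lies below the threshold.

The hypotheses cannot simply be dropped. A uniform core in which $D\alpha$ has the eigenvalue $1$ maps a segment to a point, so one has to count regular images. Monotonicity of $\kappa$ alone gives no bound, even for nearly round galaxies. Indeed, for $a=b=1$ and $\kappa=1+1/(2m)$ we have $L(z)=-z/|z|$. Small oscillating perturbations of this profile are still decreasing and create any number of regular images.

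The images of Theorem \ref{infinite} are crowded together in a steep outer layer of the galaxy, and we make no claim that they could be observed. Since regular images are stable, mollifying $\log\kappa$ in the variable $\log m$ gives $C^\infty$ steepening profiles with arbitrarily many of them. Case (ii) of that theorem shows that no bound with shear, such as the one conjectured in \cite{KL} for the isothermal profile, can extend to the whole steepening class. It does not address the isothermal profile itself.

The steep layer suggests the following question, whose answer lies between $q_1$ and $q_0$ by Theorems \ref{five} and \ref{power}.

\begin{problem}
Find the sharp threshold in $q$ for the five-image bound among steepening profiles with $n\le2$, a class that contains the NFW model.
\end{problem}

\section{Appendix: derivation of the lensing equation and of Lemma \ref{formulas}}

The conjugate of the deflection is the Cauchy transform of the density, divided by $\pi$. For unit density on the ellipse $\{m\le\mu\}$ it equals $\frac{2ab}{c^2}(z-s)$ outside the ellipse and $\bar z-\epsilon z$ inside (see \cite{FKK}). Differentiating in $\mu$, we see that a thin shell contributes $2ab\,\mu\,d\mu/s$ outside and nothing inside. Summing over shells gives \eqref{lens}. For unbounded support, $\alpha$ is the limit over truncations of $\kappa$.

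Differentiating \eqref{lens} at a point with $m=1$, and using $\nabla m=\nu/ab$, gives the first expression in \eqref{D1}. The second follows with $\Gamma=\sigma-K\nu/\bar\nu$. We have
$$\frac{\partial}{\partial\mu}\,\frac{\mu^2}{s(z+s)}=\frac{z\mu}{s^3},\qquad
\frac{2ab}{\nu(z+\nu)}-\frac{\bar\nu}\nu=\epsilon,$$
the second identity because $z+\nu=(a+b)e^{i\phi}$. So integration by parts in $\sigma$ gives \eqref{Gamma}.

At a general point, therefore,
$$\psi_{hh}=\kappa(m)|h|^2-\re\left[h^2\Big(\epsilon\kappa(m)-2ab\int_0^m\frac{\mu^2\kappa'(\mu)\,d\mu}{s(z+s)}\Big)\right].$$
Differentiate in the direction $h$ at a point with $m=1$. Since $\partial_z\big(1/(s(z+s))\big)=-s^{-3}$, the integrand contributes $2ab\re\int h^3s^{-3}dQ$. The terms coming from $m$ add up to
$$\kappa'(1)\,\frac{\nu\cdot h}{ab}\Big(|h|^2+\re\frac{h^2\bar\nu}\nu\Big)=-n(1)B(h).$$
This is \eqref{D3}.

For \eqref{Z}, write $z=(z_\parallel+iz_\perp)h$ and $\nu=(\nu_\parallel+i\nu_\perp)h$. By \eqref{D1}, the eigenvalue equation reads $\sigma\bar h^2=2K\nu_\parallel(\nu_\parallel+i\nu_\perp)/|\nu|^2-\lambda$. Hence
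$$2ab|z|^2\re\int\frac{h^3}{s^3}\,dM=\re\big((z_\parallel+iz_\perp)\sigma\bar h^2\big)
=\frac{2K\nu_\parallel(z_\parallel\nu_\parallel-z_\perp\nu_\perp)}{|\nu|^2}-\lambda z_\parallel .$$
Subtract $|z|^2B(h)$ and use $ab=z_\parallel\nu_\parallel+z_\perp\nu_\perp$. The result is $-\lambda z_\parallel-2K\nu_\parallel z_\perp^2/ab$, as claimed.

\end{document}
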